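\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Face}{\operatorname{Face}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\AffSpan}{\operatorname{AffSpan}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathscr P}
\newcommand{\DD}{\mathcal D}
\newcommand{\diff}{\setminus}

\begin{document}

\title{Walls, cone points, and ribbon representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller extended the work of Ehrenborg and Jung on pointed partitions to all finite irreducible Coxeter groups and all Shephard groups. He showed that each pointed poset of flats is equivariantly homotopy equivalent to a type-selected star, whose homology is either zero or a ribbon representation. We give a short proof. The cone points on which the theorem depends are read off from the diagram of the group, using an elementary observation about a single reflecting hyperplane. They also give an explicit simplicial homotopy inverse to the support map.
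\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple explanation for the appearance of ribbon representations in the homology of certain subposets of the intersection lattice of a reflection arrangement. We first recall the result and its origin, and then describe the new argument.

Calderbank, Hanlon, and Robinson~\cite{CHR} found a Specht module of ribbon shape in the top homology of the $d$-divisible partition lattice, and Wachs~\cite{Wachs} made the isomorphism explicit. Ehrenborg and Jung~\cite{EJ} obtained every ribbon shape from posets of \emph{pointed partitions}. They compare such a poset with a complex of ordered set partitions by forgetting the order of the blocks, and they show that the Quillen fibers of this map are cones.

Miller~\cite{Miller} carried this over to a reflection group $W$ with distinguished generators $R$. The ordered set partitions become a type-selected star $\Delta^U_T$ in the Coxeter complex, or in its analogue for Shephard groups. The pointed partitions become the poset $\Pi^U_T$ of subspaces spanned by faces of $\Delta^U_T$. His main result is the following; the terms are defined in Sections~\ref{Sec:Frames}, \ref{Sec:Coxeter}, and~\ref{Sec:Shephard}.

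\begin{theorem}[Miller\protect\footnotemark]\label{Thm:Main}
Let $(W,R,\Lambda)$ be a simple system for a finite irreducible Coxeter group, or a Shephard system. Then it is strongly stratified and locally conical, and its complex $\Delta$ is homotopy Cohen--Macaulay. For $U,T\subseteq R$ with $U$ nonempty,
\[
\Delta(\Pi^U_T\diff\{\hat 1\})\ \simeq_{W_{R\diff U}}\ \Delta^U_T .
\]
These spaces are contractible if $U\cap T\neq\varnothing$. Otherwise they have the homotopy type of a wedge of $(|T|-1)$-spheres, and their top homology is the ribbon representation
\begin{equation}\label{Eq:Ribbon}
\sum_{J\subseteq T}(-1)^{|T\diff J|}\Ind_{W_{R\diff(U\cup J)}}^{W_{R\diff U}}\mathbf 1 .
\end{equation}
\end{theorem}
\footnotetext{This combines Theorems 5.4, 6.1, 6.4, 8.1, and 10.3 of~\cite{Miller}. For~\cite{EJ,Miller,Walls,ORS} we use the numbering of the arXiv versions.}

The difficulty lies in the words \emph{locally conical}, which say that every Quillen fiber has a cone point. The proof in~\cite{Miller}, the only earlier one known to us, establishes this by two unrelated arguments. For Coxeter groups it builds \emph{cone-approximating sequences}, using galleries in convex subcomplexes, orthogonal projections, and strict positivity of the inner products of fundamental weights. For Shephard groups it uses the orthoscheme formed by the centroids of a flag, a comparison of norms, and the dual polytope.

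We replace both with one statement: \emph{if a face lies in the star determined by $U$ and is fixed by some $r\in U$, then it remains in the star when a neighbor of $r$ in the diagram is added to $U$.} For a Coxeter group one sees this by reflecting a root. For a Shephard group one sees it by intersecting two affine subspaces. Walking along the diagram from $U$ then leads to a cone point, and choosing one cone point for each flat inverts the support map up to homotopy, so the fiber lemma is not needed either.

We use the definitions of~\cite{Miller}, but none of its results. As in that paper, the facts about the whole complex $\Delta$ (its embedding, its stratification, and its Cohen--Macaulayness) come from classical theory and from the work of Orlik~\cite{Orlik} and Orlik, Reiner, and Shepler~\cite{ORS}. The last two of these facts play no part in the construction of cone points or of the homotopy equivalence.

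\tableofcontents

\section{Frames and pointed objects}\label{Sec:Frames}

Let $V=\mathbb C^\ell$ with $\ell\geq1$, and let $W\subset\GL(V)$ be a finite irreducible group generated by a set $R$ of $\ell$ reflections. Write $H_r$ for the hyperplane fixed by $r$, and $W_J$ for the subgroup generated by $J\subseteq R$. A \emph{flat} is an intersection of reflecting hyperplanes of $W$.

A \emph{frame} is a set $\Lambda=\{\lambda_r:r\in R\}$ of nonzero vectors such that $\lambda_r\in H_s$ whenever $s\neq r$. Since $W$ fixes no nonzero vector, $r\lambda_r\neq\lambda_r$. Applying $r-1$ to a linear relation among the vectors of $\Lambda$ thus shows that the coefficient of $\lambda_r$ vanishes, so $\Lambda$ is a basis. Put $\Lambda_J=\{\lambda_r:r\in J\}$.

The cosets $gW_{R\diff J}$, under reverse inclusion, index the cells of a complex made of simplices. Let $\rho$ be the map from this complex to $V$ that sends the vertex $gW_{R\diff\{r\}}$ to $g\lambda_r$ and is affine on each cell. The system $(W,R,\Lambda)$ is \emph{well-framed} if $\rho$ is an embedding. In that case we identify the complex with
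\[
\Delta=\{g\Lambda_J\ :\ g\in W,\ J\subseteq R\},
\]
a simplicial complex whose faces are linearly independent subsets of $V$. The vertex $g\lambda_r$ has a well-defined \emph{type} $r$, and the face $g\Lambda_J$ has type $J$. The group preserves types, and the stabilizer of $\Lambda_J$, setwise or pointwise, is $W_{R\diff J}$.

The \emph{support} $\Supp(\sigma)$ of a face $\sigma$ is its linear span. It is a flat, since
\begin{equation}\label{Eq:Support}
\Supp(\Lambda_J)=\bigcap_{r\in R\diff J}H_r .
\end{equation}
A well-framed system is \emph{strongly stratified} if every flat is the support of a face.

\begin{definition}
Let $(W,R,\Lambda)$ be well-framed, and let $U,T\subseteq R$. Set
\begin{align*}
\Delta^U&=\{\tau\in\Delta\ :\ \tau\cup\Lambda_U\in\Delta\},\\
\Delta^U_T&=\{\tau\in\Delta^U\ :\ \text{the type of $\tau$ is contained in $T$}\},\\
\Pi^U_T&=\{\Supp(\tau)\ :\ \tau\in\Delta^U_T\}.
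\end{align*}
The set $\Pi^U_T$ is ordered by reverse inclusion, so its top element $\hat1$ is the zero subspace.
\end{definition}

By comparing types, $g\Lambda$ contains $\Lambda_U$ exactly when $g\Lambda_U=\Lambda_U$. Hence
\begin{equation}\label{Eq:Star}
\Delta^U=\{g\Lambda_J\ :\ g\in W_{R\diff U},\ J\subseteq R\},
\end{equation}
and $W_{R\diff U}$ acts on each of the three objects above.

For a subspace $X$ and a subcomplex $\Sigma\subseteq\Delta$, let $X\cap\Sigma$ be the subcomplex of faces of $\Sigma$ that lie in $X$. A vertex $p$ of $\Sigma$ is a \emph{cone point} if $\tau\cup\{p\}\in\Sigma$ for all $\tau\in\Sigma$.

\begin{definition}
A well-framed system is \emph{locally conical} if $\Supp(\sigma)\cap\Delta^U$ has a cone point whenever $U\subseteq R$ and $\sigma\in\Delta^U$ are both nonempty.
\end{definition}

\section{Walls and cone points}\label{Sec:Walls}

This section reduces the existence of cone points to a condition on one hyperplane at a time.

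\begin{definition}
Let $\DD$ be a graph with vertex set $R$. A well-framed system satisfies the \emph{wall condition} for $\DD$ if
\begin{equation}\label{Eq:Wall}
H_r\cap\Delta^U\ \subseteq\ \Delta^{U\cup\{s\}}
\end{equation}
whenever $r\in U\subseteq R$ and $s$ is adjacent to $r$ in $\DD$.
\end{definition}

\begin{proposition}\label{Prop:Cone}
A well-framed system that satisfies the wall condition for a connected graph $\DD$ is locally conical. Explicitly, for nonempty $U\subseteq R$ and nonempty $\sigma\in\Delta^U$, any vertex of $\sigma$ whose type is nearest to $U$ in $\DD$ is a cone point of $\Supp(\sigma)\cap\Delta^U$.
\end{proposition}

\begin{proof}
By~\eqref{Eq:Star} we may assume that $\sigma=\Lambda_J$. Let $X=\Supp(\sigma)$, let $s\in J$ be nearest to $U$, and let
\[
s_0,\ s_1,\ \ldots,\ s_m=s\qquad(s_0\in U,\ m\geq0)
\]
be a shortest path from $U$ to $s$. For $i<m$ we have $s_i\notin J$, and so $X\subseteq H_{s_i}$ by~\eqref{Eq:Support}.

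Take any $\tau\in X\cap\Delta^U$. Applying~\eqref{Eq:Wall} to the edges of the path in turn gives $\tau\in\Delta^{U\cup\{s_0,\ldots,s_m\}}$. In particular $\tau\cup\{\lambda_s\}\cup\Lambda_U$ is a face. As $\lambda_s\in X$, this says that $\tau\cup\{\lambda_s\}\in X\cap\Delta^U$.
\end{proof}

\section{Equivariant homotopy and homology}\label{Sec:Homotopy}

Write $\Delta(P)$ for the order complex of a poset $P$, and $\Face(\Sigma)$ for the poset of nonempty faces of a complex $\Sigma$. As a space, we identify $\Sigma$ with its barycentric subdivision $\Delta(\Face(\Sigma))$. For a group $G$ acting on finite complexes and posets, there are two familiar ways to produce a $G$-homotopy.
\begin{enumerate}
\item[(H1)] If two continuous $G$-maps into a simplicial complex send each point into a common closed simplex, then the straight-line homotopy between them is a $G$-homotopy.
\item[(H2)] Order-preserving $G$-maps $a,b:Q\to P$ with $a\leq b$ are $G$-homotopic, because together they form an order-preserving $G$-map $Q\times\{0<1\}\to P$; see~\cite[\S1.3]{Quillen} and~\cite{TW}.
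\end{enumerate}

In~\cite{Miller} the next theorem is deduced from the equivariant fiber lemma of Th\'evenaz and Webb~\cite{TW}. We keep the observation~\eqref{Eq:Vertex} from that proof, and use it to write down a homotopy inverse.

\begin{theorem}\label{Thm:Homotopy}
Let $(W,R,\Lambda)$ be locally conical, and let $U,T\subseteq R$ with $U$ nonempty. Fix a total order on $R$. For $X\in\Pi^U_T\diff\{\hat1\}$, let $v(X)$ be the cone point of $X\cap\Delta^U$ of least type. Then
\[
v:\Delta(\Pi^U_T\diff\{\hat1\})\longrightarrow\Delta^U_T
\]
is a simplicial map, and it is a $W_{R\diff U}$-homotopy inverse to $\Supp$. In particular, the two complexes have isomorphic homology as graded $W_{R\diff U}$-modules.
\end{theorem}

\begin{proof}
Put $G=W_{R\diff U}$, $\Sigma=\Delta^U_T$, and $P=\Pi^U_T\diff\{\hat1\}$. Order $P$ by inclusion, which does not change $\Delta(P)$. Then $\Supp:\Face(\Sigma)\to P$ is order-preserving and induces a $G$-map $\Sigma\to\Delta(P)$.

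Two distinct cone points span an edge, so they have distinct types. Thus $v(X)$ is well defined, and $v(gX)=gv(X)$ for $g\in G$. For $\sigma\in\Face(\Sigma)$, the set $\sigma\cup\{v(\Supp\sigma)\}$ is a face, and hence a linearly independent subset of the span of $\sigma$. Therefore
\begin{equation}\label{Eq:Vertex}
v(\Supp\sigma)\in\sigma .
\end{equation}
In particular, every $v(X)$ has its type in $T$. If $\gamma$ is a chain $X_1\subset\cdots\subset X_k$ in $P$, then
\begin{equation}\label{Eq:Chain}
\bar v(\gamma):=\{v(X_1),\ldots,v(X_k)\}\ \in\ X_k\cap\Sigma .
\end{equation}
Indeed, by induction the first $k-1$ vertices form a face of $X_k\cap\Delta^U$, and the cone point $v(X_k)$ may be added to it. So $v$ is simplicial.

By~\eqref{Eq:Vertex}, the map $v\circ\Supp$ sends the barycenter of each face to a vertex of that face. It therefore carries each closed simplex into itself, and $v\circ\Supp\simeq_G\id$ by (H1). For the same reason, the map $\max:\Face(\Delta(P))\to P$ that takes a chain to its largest element satisfies $\max\simeq_G\id$. Also $v\simeq_G\bar v$ by (H1), since both carry the closed simplex $\gamma$ into the closed simplex $\bar v(\gamma)$. Finally, \eqref{Eq:Chain} gives $\Supp\circ\,\bar v\leq\max$, so (H2) yields
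\[
\Supp\circ\,v\ \simeq_G\ \Supp\circ\,\bar v\ \simeq_G\ \max\ \simeq_G\ \id .\qedhere
\]
\end{proof}

We turn to the homology of $\Delta^U_T$. A complex is \emph{Cohen--Macaulay} if the link $L$ of each face, including the empty face, has no reduced integral homology below degree $\dim L$. It is \emph{homotopy Cohen--Macaulay} if each $L$ is $(\dim L-1)$-connected. Both properties pass to links. By the type-selection theorem~\cite[Thm.~11.13]{Bjorner:Top}, if every maximal face has exactly one vertex of each type, then both also pass to the subcomplex induced on the vertices of any given set of types. The following computation is the standard one of Solomon~\cite{Solomon} and Stanley~\cite{Stanley}, as in~\cite{Miller}.

\begin{proposition}\label{Prop:Homology}
Let $(W,R,\Lambda)$ be well-framed with $\Delta$ Cohen--Macaulay, and let $U,T\subseteq R$. If $U\cap T\neq\varnothing$, then $\Delta^U_T$ is contractible. If $U\cap T=\varnothing$, then its reduced homology lies in degree $|T|-1$ and affords, over $\mathbb C$, the representation~\eqref{Eq:Ribbon}. In the latter case $\Delta^U_T$ is homotopy equivalent to a wedge of $(|T|-1)$-spheres when $\Delta$ is homotopy Cohen--Macaulay.
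\end{proposition}

\begin{proof}
If $r\in U\cap T$, then $\lambda_r$ is a cone point of $\Delta^U_T$. If $U\cap T=\varnothing$, then $\Delta^U_T$ is a type-selected subcomplex of the link of $\Lambda_U$, and it has dimension $|T|-1$. This gives the vanishing of lower homology and the homotopy type.

By~\eqref{Eq:Star}, the faces of $\Delta^U_T$ of type $J\subseteq T$ form the $W_{R\diff U}$-orbit of $\Lambda_J$. The stabilizer of $\Lambda_J$ in $W_{R\diff U}$ consists of the elements of $W$ that fix $\Lambda_U\cup\Lambda_J$ pointwise, so it is $W_{R\diff(U\cup J)}$. These faces therefore contribute $\Ind_{W_{R\diff(U\cup J)}}^{W_{R\diff U}}\mathbf 1$ to the augmented chain complex in degree $|J|-1$. The Hopf trace formula now gives~\eqref{Eq:Ribbon}.
\end{proof}

\section{Coxeter groups}\label{Sec:Coxeter}

Let $W\subset\GL(\mathbb R^\ell)$ be a finite irreducible reflection group, with invariant inner product $\langle-,-\rangle$, and let $C$ be a closed Weyl chamber. Take for $R$ the reflections in the walls of $C$, and for $\Lambda$ one nonzero vector on each extreme ray of $C$. We call $(W,R,\Lambda)$ a \emph{simple system}.

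\begin{theorem}\label{Thm:Coxeter}
A simple system is well-framed and has the following properties.
\begin{enumerate}[\rm(i)]
\item It is strongly stratified.
\item Radial projection carries $\Delta$ homeomorphically onto the Coxeter complex.
\item $\Delta$ is homotopy Cohen--Macaulay.
\item It satisfies the wall condition for the Coxeter diagram, and so is locally conical.
\end{enumerate}
\end{theorem}

Everything before (iv) is classical. The cones over the sets $g\Lambda_J$ are the closed faces of the real reflection arrangement, and they correspond bijectively to the cosets $gW_{R\diff J}$; see~\cite[\S\S1.12--1.15]{Humphreys}. This shows that the system is well-framed and gives (ii). It also gives (i), because the real points of a flat form a union of such cones. Part (iii) holds because the Coxeter complex is shellable~\cite{Bjorner:Cox}.

For (iv), let $\Phi$ be the system of unit roots, with simple roots $\alpha_r$, so that $C$ is given by the inequalities $\langle x,\alpha_r\rangle\geq0$. The nonzero coefficients of a root in the basis of simple roots all have the same sign. For $r\neq s$ we have $\langle\alpha_r,\alpha_s\rangle\leq0$, with strict inequality exactly when $r$ and $s$ are adjacent in the Coxeter diagram. The diagram is connected because $W$ is irreducible. Put
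\[
\Phi^U=\{\beta\in\Phi\ :\ \text{the coefficient of $\alpha_u$ in $\beta$ is positive for some $u\in U$}\}.
\]
It is well known that a star is an intersection of half-spaces (compare~\cite[\S3.6]{AB}). We include a proof of the form that we need.

\begin{lemma}\label{Lem:Halfspaces}
Let $x$ be the sum of the vertices of a face $\tau\in\Delta$. Then $\tau\in\Delta^U$ if and only if $\langle x,\beta\rangle\geq0$ for all $\beta\in\Phi^U$.
\end{lemma}

\begin{proof}
A generator $t$ acts by $ty=y-2\langle y,\alpha_t\rangle\alpha_t$, changing only the coefficient of $\alpha_t$. Hence $W_{R\diff U}$ permutes $\Phi^U$. The roots in $\Phi^U$ are positive, so the inequalities hold on $C$, and by~\eqref{Eq:Star} they hold on all of $\Delta^U$.

Conversely, assume the inequalities, and choose $g\in W_{R\diff U}$ to maximize the sum of the coefficients of $gx$ in the basis of simple roots. For $t\notin U$, comparing $gx$ with $tgx$ gives $\langle gx,\alpha_t\rangle\geq0$. For $t\in U$ we have $g^{-1}\alpha_t\in\Phi^U$, and again $\langle gx,\alpha_t\rangle\geq0$. Thus $gx\in C$. Since $gx$ is in the relative interior of the cone over $g\tau$, we get $g\tau\subseteq\Lambda$, and so $\tau\in\Delta^U$.
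\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Coxeter}(iv)]
Let $s$ be adjacent to $r\in U$, let $\tau\in H_r\cap\Delta^U$, and let $x$ be the sum of the vertices of $\tau$. By Lemma~\ref{Lem:Halfspaces}, it suffices to show that $\langle x,\beta\rangle\geq0$ for $\beta\in\Phi^{U\cup\{s\}}\diff\Phi^U$. Such a $\beta$ is a positive root that involves $\alpha_s$ but not $\alpha_r$, so $\langle\beta,\alpha_r\rangle<0$. The coefficient of $\alpha_r$ in $r\beta$ is therefore positive, and $r\beta\in\Phi^U$. Since $rx=x$,
\[
\langle x,\beta\rangle=\langle x,r\beta\rangle\geq0 .
\]
This proves~\eqref{Eq:Wall}, and Proposition~\ref{Prop:Cone} applies.
\end{proof}

\section{Shephard groups}\label{Sec:Shephard}

A \emph{regular complex polytope} $\PP$ is a finite collection of affine subspaces of $V$, called its faces, subject to the axioms in~\cite[p.~115]{Coxeter}. The faces other than $\varnothing$ and $V$ are \emph{proper}. A \emph{flag} is a set of proper faces that are pairwise comparable under inclusion, and the flags form a simplicial complex $K(\PP)$. The symmetry group $W$ of $\PP$ is a \emph{Shephard group}; it acts transitively on the maximal flags. As in~\cite{Miller}, we take $\PP$ to be \emph{nonstarry}, meaning that any two distinct vertices at minimum distance lie on an edge.

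Fix a maximal flag, and extend it by the improper faces:
\[
\varnothing=B_{-1}\subset B_0\subset\cdots\subset B_{\ell-1}\subset B_\ell=V,\qquad\dim B_i=i .
\]
For $0\leq i\leq\ell-1$, the elements of $W$ that stabilize every $B_j$ with $j\neq i$ form a cyclic group generated by a reflection $r_i$, and $R=\{r_0,\ldots,r_{\ell-1}\}$ generates $W$. Let $O_F$ be the average of the vertices of a face $F$, and put $\lambda_{r_i}=O_{B_i}$. The resulting triple $(W,R,\Lambda)$ is a \emph{Shephard system}. Its \emph{diagram} is the path $r_0,r_1,\ldots,r_{\ell-1}$. Let $B(\PP)\subset V$ be the union, over all flags, of the convex hulls of the corresponding points $O_F$.

\begin{theorem}\label{Thm:Shephard}
A Shephard system is well-framed and has the following properties.
\begin{enumerate}[\rm(i)]
\item It is strongly stratified.
\item The image of $\rho$ is $B(\PP)$.
\item $\Delta$ is homotopy Cohen--Macaulay.
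\item It satisfies the wall condition for its diagram, and so is locally conical.
\end{enumerate}
\end{theorem}

Here the place of the classical theory of Coxeter complexes is taken by the following results.

\begin{theorem}[Orlik~\cite{Orlik}; Orlik, Reiner, Shepler~\cite{ORS}]\label{Thm:Orlik}
In the setting above:
\begin{enumerate}[\rm(a)]
\item The map $F\mapsto O_F$, extended affinely over simplices, embeds $K(\PP)$ in $V$.
\item The stabilizer of the flag $\{B_i:r_i\in J\}$ is $W_{R\diff J}$.
\item $K(\PP)$ is homotopy Cohen--Macaulay.
\item If $X$ is a flat of dimension $p\geq1$, then the simplices of $B(\PP)$ that lie in $X$ form a complex homotopy equivalent to a wedge of $(d-1)^p$ spheres of dimension $p-1$. Here $d\geq2$ is the least degree of a nonconstant invariant of $W$.
\end{enumerate}
\end{theorem}

For (a) see~\cite[Thm.~5.1]{Orlik} and its proof, and for (b) see~\cite[Lemma~12]{ORS}. For (c) see~\cite[Cor.~5.3]{Orlik} and the account in~\cite[Thms.~9, 10, Cor.~11]{ORS}. Part (d) is in the proof of~\cite[Thm.~4.1]{Orlik}, and is restated in~\cite[\S2.3]{Walls}.

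\begin{proof}[Proof of Theorem~\ref{Thm:Shephard}(i)--(iii)]
By (b) with $J=R$, the reflection $r_i$ moves $B_i$. By (a) it moves $O_{B_i}$, while fixing the other $O_{B_j}$, so $\Lambda$ is a frame. Transitivity and (b) identify the complex of cosets with $K(\PP)$, and $\rho$ becomes the embedding in (a). Thus the system is well-framed, and (ii) and (iii) follow. By (d), a flat of dimension $p\geq1$ contains a face of $\Delta$ with $p$ vertices. These vertices are linearly independent, so they span the flat. The zero flat is spanned by the empty face, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Shephard}(iv)]
Identify $\Delta$ with $K(\PP)$. Then $\Delta^U$ consists of the flags whose members are comparable with $B_j$ for every $r_j\in U$.

Let $r=r_i\in U$. The affine subspaces $B_i$ and $rB_i$ are distinct, have dimension $i$, and lie between $B_{i-1}$ and $B_{i+1}$. Hence
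\[
B_i\cap rB_i=B_{i-1}\qquad\text{and}\qquad\AffSpan(B_i\cup rB_i)=B_{i+1}.
\]
Let $F$ be a member of a flag in $H_r\cap\Delta^U$. Then $r$ fixes $O_F$, so $rF=F$ by Theorem~\ref{Thm:Orlik}(a). Moreover, $F$ is comparable with $B_i$. If $F\subseteq B_i$, then also $F\subseteq rB_i$, and so $F\subseteq B_{i-1}$. If $F\supseteq B_i$, then also $F\supseteq rB_i$, and so $F\supseteq B_{i+1}$. Either way, $F$ is comparable with both $B_{i-1}$ and $B_{i+1}$. This proves~\eqref{Eq:Wall}, and Proposition~\ref{Prop:Cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The first assertion is contained in Theorems~\ref{Thm:Coxeter} and~\ref{Thm:Shephard}. Theorem~\ref{Thm:Homotopy} then gives the equivariant homotopy equivalence, and Proposition~\ref{Prop:Homology} gives the rest.
\end{proof}

\section{Remarks and questions}

\subsection{The cone points of Ehrenborg and Jung}
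Take $W=\mathfrak S_{n+1}$, $r_i=(i,i+1)$, and $U=\{r_n\}$. The faces of $\Delta^U$ are the ordered set partitions $(A_1,\ldots,A_k)$ of $\{1,\ldots,n+1\}$ with $n+1\in A_k$. For $k\geq2$, the vertex of such a face whose type is nearest to $r_n$ is $(A_1\cup\cdots\cup A_{k-1},\,A_k)$. After $n+1$ is erased, this is the apex found in~\cite[Lemma~5.2]{EJ}. Proposition~\ref{Prop:Cone} thus shows that their rule, once it is phrased in terms of the diagram, works for every group in Theorem~\ref{Thm:Main} and every nonempty $U$.

\subsection{Other well-generated groups}
It is conjectured in~\cite[\S13.2]{Miller} that every well-generated reflection group has a system that is strongly stratified and locally conical. Sections~\ref{Sec:Walls} and~\ref{Sec:Homotopy} use neither roots nor polytopes, which suggests the following approach to the second property.

\begin{question}
Does every irreducible well-generated reflection group have a well-framed system that satisfies the wall condition for some connected graph?
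\end{question}

\end{document}
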